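\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{\bf The escape threshold of Lotka-Volterra dynamics under periodic influence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Lotka-Volterra model with prey growth rate $1+\epsilon\cos\Omega t$ and determine the least energy $E_*$ from which the oscillations can grow without bound. For fixed $\epsilon$ and $\Omega\to\infty$ we prove that $E_*\sim\pi\Omega/\log\Omega$. For fixed $\Omega$ and $\epsilon\to0$, the quantity $\epsilon\Omega E_*/\sqrt{1+\Omega^2}$ lies asymptotically between $0.9716$ and $63/64$. Both statements follow from one formula, uniform in the frequency, whose constant is the breakup parameter of the standard map.
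\end{abstract}

\section{Introduction}

In the predator-prey model of Lotka and Volterra every positive solution is periodic, and the size of the cycle is fixed by the initial populations. A seasonal food supply leads to the system
\begin{equation}\label{LV}
\dot x=x(1+\epsilon\cos\Omega t-y),\qquad \dot y=y(x-1),
\end{equation}
in which the energy $H=x+y-\log(xy)$ is no longer conserved. Large $H$ means high outbreaks separated by periods of near extinction. It is therefore natural to ask how large a cycle can be before the seasons are able to drive it to infinity.

Dutta and Bhattacharjee \cite{DB} studied (\ref{LV}) by formal perturbation theory and simulation. They found a parametric resonance and argued that the nonlinear terms keep the motion bounded. For large $\Omega$ they concluded that the motion is the unforced one with a ripple of order $1/\Omega$. They gave no range of amplitudes for either conclusion.

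Rigorous work has followed two lines. Invariant tori under weak forcing go back to Hausrath \cite{Ha}, and the stability of harmonic solutions was studied by Liu \cite{Liu}. In the other direction, Ding and Zanolin \cite{DZ} found subharmonics of arbitrarily large amplitude, and horseshoes have been constructed for suitable coefficients \cite{PZ,LMZ}. We know of no earlier result that locates the end of the stable region, even in order of magnitude.

In this work we locate it. Let $E_*(\epsilon,\Omega)$ be the infimum of the values of $H$ along those positive solutions on which $H$ is unbounded as $t\to+\infty$. Put
\begin{equation}\label{kappa}
\delta=\frac{\epsilon}{\sqrt{1+\Omega^2}},\qquad
\kappa(E)=\frac{\pi\delta\Omega^2}{\sinh(\pi\Omega/E)} .
\end{equation}
We prove that, as $\delta\to0$ with $\epsilon$ bounded and $\Omega>0$ arbitrary,
\begin{equation}\label{main}
0.9716\le\liminf\kappa(E_*)\le\limsup\kappa(E_*)\le\frac{63}{64}=0.984375 .
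\end{equation}
This covers weak forcing at every frequency, and fast forcing of any fixed strength.

The two numbers in (\ref{main}) are the published computer-assisted bounds \cite{FHL,MP} for the breakup of the last invariant circle of the standard map. The idea of finding a stochastic border through a local standard map is due to Chirikov \cite{Ch}, and Treschev \cite{Tr} used it for the width of separatrix layers. In (\ref{LV}) the border moves off to infinite energy as $\delta\to0$, and the kick is delivered by an outbreak of duration about $1/H$. The reduction has to remain valid when this duration is much longer than the forcing period.

In section 2 we follow one large cycle and derive the return map. In section 3 we prove confinement below the threshold and escape above it. Section 4 gives the high frequency and weak forcing limits, and section 5 concludes.

\section{Dependence on the initial condition}

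In this section we compute how one large cycle depends on its initial amplitude and on the phase of the season.

Fix any $\epsilon_0>0$ and let $0<\epsilon\le\epsilon_0$, $\Omega>0$. Positive solutions exist for all times, since $|\dot x+\dot y|\le(1+\epsilon)(x+y)$. The functions $\kappa(E)$ and $\kappa(E)/E$ are increasing, and $\kappa(E)\le\delta\Omega E$. The solution of $\kappa(E)=k$ is
\begin{equation}\label{Ek}
E_k=\frac{\pi\Omega}{\arsinh(\pi\delta\Omega^2/k)} .
\end{equation}
Throughout, $\mu$ is a reference amplitude with $\kappa(\mu)\ge1/2$. We write $\kappa=\kappa(\mu)$ and $\sigma=\delta+1/\mu$. The symbol $o(\cdot)$ refers to $\delta\to0$, and all estimates are uniform in $\epsilon$, $\Omega$ and $\mu$. Note that
\begin{equation}\label{width}
1/\Omega\le2\kappa/\Omega\le2\delta\mu .
\end{equation}

\begin{lemma}\label{scales}
The quantities
\[
\frac1\mu,\qquad \Big(1+\frac\Omega\mu\Big)\Big(\delta+\frac{\log\mu}{\mu}\Big),\qquad
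\frac{\delta^2\Omega\mu+\delta\min(\Omega,\mu)}{\kappa(\mu)}
\]
are $o(1)$. If $\mu'-\mu=O(\delta\mu+\log\mu)$, then $\kappa(\mu')=\kappa(\mu)(1+o(1))$.
\end{lemma}

\begin{proof}
The three quantities decrease with $\mu$ for $\mu\ge e$, so we may take $\mu=E_{1/2}$. It suffices to treat sequences with $\delta\to0$ along which $z=\delta\Omega^2$ is bounded or tends to infinity.

In the first case $\delta\Omega=\sqrt{\delta z}\to0$, $\mu\asymp1/(\delta\Omega)$ and $\Omega/\mu=O(1)$, which gives the three limits.

In the second case $\Omega\to\infty$, $\delta\Omega\le\epsilon_0$ and $\Omega/\mu\asymp\log z=O(\log\Omega)$. This gives the first two limits. Also $\delta\mu=O(1/\log z)\to0$, which gives the third.

The last assertion follows from $d\log\kappa/d\log E\le1+\pi\Omega/E$.
\end{proof}

We write $O_\infty$ for any quantity that is $O(e^{-c\sqrt\mu})$ with a fixed $c>0$. By (\ref{width}) and Lemma \ref{scales}, such terms absorb all powers of $\mu$, $\Omega$ and $1/\Omega$.

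\subsection*{Variables}
The equation $\dot\alpha=\alpha(1+\epsilon\cos\Omega t-\alpha)$ has the periodic solution
\[
\frac1{\alpha(t)}=\int_0^\infty e^{-s-G}\,ds,\qquad G=\epsilon\int_0^s\cos\Omega(t-r)\,dr ,
\]
whose mean is $1$. When $\Omega t$ lies in a fixed complex strip, $|G|\le C\epsilon\min(s,1/\Omega)\le C'\delta(1+s)$. Expanding $e^{-G}$ gives $\alpha=1+\delta\cos(\Omega t-\arctan\Omega)+O(\delta^2)$. After a shift of the time origin,
\[
\alpha(t)=1+b(\Omega t),\qquad b(\phi)=\delta\sin\phi+O(\delta^2).
\]
Here $b$ is $2\pi$-periodic with mean zero. For small $\delta$ it is holomorphic, with this estimate, in any fixed strip. With $x=\alpha X$ the system becomes
\begin{equation}\label{sys}
\dot X=X(\alpha-y),\qquad \dot y=y(\alpha X-1).
\end{equation}

We cut the flow in the trough between two outbreaks. Let $\Sigma$ be the surface
\begin{equation}\label{Sigma}
t=t_0-\frac m2,\qquad X=m\exp\Big(-\int_t^{t_0}\alpha\Big),\qquad y=me^{-m/2},
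\end{equation}
parametrized by $t_0\in\mathbb R$ and large $m$. It will turn out that $t_0$ and $m$ approximate the time and height of the next outbreak. As coordinates on $\Sigma$ we use
\[
\theta=\Omega t_0,\qquad I=\Omega m .
\]

Move the time origin to $t_0$, so that $\alpha=1+b(\theta+\Omega t)$, and set
\[
A(t)=\int_0^t\alpha,\qquad \xi=A-\log X,\qquad \eta=t+\log y .
\]
Then $A(t)-t=O(\delta\min(|t|,1/\Omega))$, and the initial value problem reads
\begin{equation}\label{xieta}
\dot\xi=y,\quad \dot\eta=\alpha X,\qquad \xi=-\log m,\quad \eta=\log m-m\quad\text{at }t=-m/2 .
\end{equation}
Differentiation gives three exact identities:
\begin{align}
\tfrac{d}{dt}(\eta-X)&=Xy,\label{id1}\\
\tfrac{d}{dt}(\xi-\eta+X+y)&=b\,Xy,\label{id2}\\
\tfrac{d}{dt}(e^{\eta}+e^{-\xi})&=(\alpha e^t-e^{-A})Xy .\label{id3}
\end{align}
To control derivatives later, we fix $R\ge1$ and allow complex data:
\begin{equation}\label{dom}
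|\Im\theta|\le R,\qquad |m-\mu|\le R/\Omega .
\end{equation}
By (\ref{width}), $m=\mu(1+O(\delta))$. Constants may depend on $R$.

\subsection*{One outbreak}
Put $t_1=\mu^{-1/2}$, $\tau=\mu t$ and $P(\tau)=\frac14\sech^2(\tau/2)$. In this subsection a prime denotes $d/d\tau$.

\begin{lemma}\label{outbreak}
For small $\delta$, the solution of (\ref{xieta}) continues along the segment from $-m/2$ to $-\mu/2$ and then along $[-\mu/2,0.6\mu]$. It is holomorphic in $(\theta,m)$ and has the following properties.
\begin{itemize}
\item[(a)] On $[-\mu/2,-t_1]$ we have $y=O_\infty$ and $X=me^{A}(1+O_\infty)$.
\item[(b)] On $[-t_1,t_1]$ we have $X+y=\mu(1+o(1))$ and
\[
Xy=\mu^2\big(P(\tau)+\chi(\tau)\big),\qquad |\chi|+|\chi'|\le C\sigma e^{-|\tau|/2}.
\]
\item[(c)] On $[t_1,0.6\mu]$ we have $X=O_\infty$, $\eta=\eta(t_1)+O_\infty$ and $y=\mu e^{-t}(1+o(1))$. On $[0.4\mu,0.6\mu]$ we have $|X|,|y|\le e^{-\mu/3}$.
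\end{itemize}
\end{lemma}

\begin{proof}
At each stage we assume a bound and then improve it, so that it persists by continuity.

The initial segment has length $O(\delta\mu)$. On it, $|X|,|y|\le e^{-\mu/3}$ as long as $\xi$ and $\eta$ stay within $1$ of their initial values. Hence $\xi$ and $\eta$ change by $O_\infty$.

(a) Assume $|y|\le e^{-\sqrt\mu/4}$. Then $\xi=-\log m+O_\infty$, so $X=me^A(1+O_\infty)=O(\mu)$. By (\ref{id1}),
\begin{equation}\label{logy}
\eta=\log m-m(1-e^A)+O_\infty .
\end{equation}
For $t\le0$ we have $\Re\big(m(1-e^A)\big)\ge0.6\mu\min(|t|,1)$, because $1-e^{-1}>0.6$. Since $\log y=\eta-t$, this gives $|y|\le2\mu e^{-\sqrt\mu/2}$ on $[-\mu/2,-t_1]$, which improves the assumption.

(b) Put $f=e^{-\xi}/m$, $g=e^\eta/m$, $u=f+g$ and $w=\xi+\eta$. Then
\[
f=\frac u{1+e^w},\qquad g=\frac u{1+e^{-w}},\qquad fg=u^2P(w),
\]
\[
u'=(\gamma-\beta)fg,\qquad w'=\gamma f+\beta g,\qquad
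\beta=\frac m\mu e^{-t},\quad\gamma=\frac m\mu\alpha e^A .
\]
For $|\tau|\le\sqrt\mu$, both $\beta$ and $\gamma$ equal $1+O(\delta+|\tau|/\mu)$. At $\tau=-\sqrt\mu$, part (a) and (\ref{logy}) give $u=1+O_\infty$ and $w=m(e^A-1)+O_\infty$.

Assume $|u-1|\le\frac1{10}$ and $|w-\tau|\le\frac1{10}(1+|\tau|)$. Then either $|\Im w|\le1$ or $|\Re w|\ge8$, so $w$ stays away from the poles of $P$. Hence $f$ and $g$ are bounded, $g=O(e^{-0.9|\tau|})$ for $\tau\le0$, and $f=O(e^{-0.9\tau})$ for $\tau\ge0$. Integrating the equation for $u$ gives $u=1+O(\sigma)$. For $\tau\le0$ it gives, more precisely, $u=1+O(\sigma e^{-|\tau|/2})+O_\infty$.

For $\tau\le0$ we now integrate
\[
\big(w-m(e^A-1)\big)'=\gamma(u-1)+(\beta-\gamma)g
\]
and obtain $w=m(e^A-1)+O(\sigma)$. For either sign of $\tau$ we have $w'=1+O(\sigma+|\tau|/\mu)$. Together these give
\[
w-\tau=O\big(\sigma(1+|\tau|)+\tau^2/\mu\big).
\]
Since $|\tau|\le\sqrt\mu$, both assumptions are improved.

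On the segment from $\tau$ to $w$, the function $P$ and its first two derivatives are $O(e^{-0.9|\tau|})$. The estimates of $u,u',w,w'$ therefore give (b), because $Xy=m^2e^{A-t}u^2P(w)$ and $X+y=m(e^Af+e^{-t}g)$.

(c) At $t_1$ we have $|X|\le C\mu e^{-0.9\sqrt\mu}$ and $e^\eta=\mu(1+o(1))$. Assume $|X|\le e^{-\sqrt\mu/4}$. Then $\eta=\eta(t_1)+O_\infty$ and $y=\mu e^{-t}(1+o(1))$. Therefore
\[
\log\Big|\frac{X(t)}{X(t_1)}\Big|\le(1+o(1))(t-t_1)-(1-o(1))\,\mu\,(e^{-t_1}-e^{-t}).
\]
The right side is negative for $t_1<t\le0.6\mu$, again because $1-e^{-1}>0.6$. It is at most $(-0.4+o(1))\mu$ for $0.4\mu\le t\le0.6\mu$. This improves the assumption and proves (c).
\end{proof}

Let $\xi_+$ and $\eta_+$ be the values at $t=\mu/2$, and define the kick
\[
D=\int_{-t_1}^{t_1}b(\theta+\Omega t)\,Xy\,dt .
\]

\begin{lemma}\label{kick}
On the domain (\ref{dom}),
\[
\Omega D=\kappa\,(\sin\theta+o(1)),\qquad
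\xi_+-\eta_+=m-2\log m+D+O_\infty,\qquad
\eta_+=\log m+o(\kappa/\Omega).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{outbreak}(b),
\[
\Omega D=\delta\Omega\mu\int_{-\sqrt\mu}^{\sqrt\mu}\sin\Big(\theta+\frac{\Omega\tau}\mu\Big)(P+\chi)\,d\tau+O(\delta^2\Omega\mu).
\]
Since $\int_{\mathbb R}P(\tau)e^{i\omega\tau}d\tau=\pi\omega/\sinh\pi\omega$, the term with $P$ equals $\kappa\sin\theta+O_\infty$. The integral with $\chi$ is $O(\sigma)$, and one integration by parts shows that it is also $O(\sigma\mu/\Omega)$. The total error is thus $O(\delta^2\Omega\mu+\delta\min(\Omega,\mu))+O_\infty$. This is $o(\kappa)$ by Lemma \ref{scales}.

The second formula follows from (\ref{id2}), since $Xy=O_\infty$ outside $[-t_1,t_1]$.

For the third, integrate (\ref{id3}) over $[-t_1,t_1]$, where $\alpha e^t-e^{-A}=b+2t+O(\delta|t|+t^2)$. Because $P$ is even, $\int tXy\,dt=O(\sigma)$. The remainder also contributes $O(\sigma)$. Hence $e^{\eta_+}=m+D+O(\sigma)$ and
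\[
\eta_+=\log m+O\big((|D|+\sigma)/\mu\big).
\]
The branch of the logarithm is the principal one, since $\eta_+$ is continuous on (\ref{dom}) and real for real data. Finally, $\Omega\sigma/\mu=o(1)$ by Lemma \ref{scales}.
\end{proof}

\subsection*{The return map}

\begin{proposition}\label{return}
Let $\delta$ be small. A real solution that starts at $(\theta,I)\in\Sigma$ with $\kappa=\kappa(I/\Omega)\ge1/2$ returns to $\Sigma$ after one turn around $(1,1)$. The return point $(\theta',I')=F(\theta,I)$ depends analytically on $(\theta,I)$ and satisfies
\begin{equation}\label{F}
I'=I+\kappa\,(\sin\theta+o(1)),\qquad \theta'=\theta+I'+o(\kappa).
\end{equation}
The flow is transverse to $\Sigma$, and during the turn
\begin{equation}\label{H}
H=m+O(\delta m+\log m),\qquad m=I/\Omega .
\end{equation}
If $3/4\le\kappa(\mu)\le1$, then $F$ extends holomorphically to $|\Im\theta|<R$, $|I-\Omega\mu|<R$, and (\ref{F}) holds there with $\kappa=\kappa(\mu)$.
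\end{proposition}

\begin{proof}
The solution meets $\Sigma$ at the point with parameters $(t_0+T,m')$ exactly when
\[
\xi(t)=A(T)-\log m',\qquad \eta(t)=T+\log m'-m',\qquad t=T-m'/2 .
\]
Equivalently, $(m',T)$ is a fixed point of the map $(m',T)\mapsto(\hat m,\hat T)$ given by
\[
\hat m=\xi(t)-\eta(t)+2\log m'+T-A(T),\qquad \hat T=\hat m+\eta(t)-\log m' .
\]
For real data we take $\mu=m$ and work in the real square $|m'-\mu|,|T-\mu|\le\mu/20$. There $t\in[0.4\mu,0.6\mu]$.

For complex data we work in the polydisc $|m'-\mu|,|T-\mu|\le(R+\cosh R+1)/\Omega$. There $t$ lies in a disc of radius $O(1/\Omega)=O(\delta\mu)$ about $\mu/2$. As on the initial segment in Lemma \ref{outbreak}, the solution continues to this disc with $|X|,|y|\le e^{-\mu/4}$.

In both cases $\xi(t)=\xi_++O_\infty$, $\eta(t)=\eta_++O_\infty$, and the map has derivative $O(\sigma)$. Lemma \ref{kick} gives
\begin{equation}\label{fp}
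\hat m=m+D+2\log\frac{m'}m+o\Big(\frac\kappa\Omega\Big),\qquad
\hat T=\hat m-\log\frac{m'}m+o\Big(\frac\kappa\Omega\Big).
\end{equation}
On the square, $D=O(\delta\mu)$ and the logarithm is bounded. On the polydisc, $|D|\le(\cosh R+o(1))/\Omega$ and the logarithm is $o(1/\Omega)$. So each domain is contracted into itself. The fixed point is unique and depends analytically on the data, and the two constructions agree for real data.

At the fixed point, $\log(m'/m)=O(|m'-m|/\mu)$. Thus (\ref{fp}) gives $m'=m+D+o(\kappa/\Omega)$ and $T=m'+o(\kappa/\Omega)$. Since $I'=\Omega m'$ and $\theta'=\theta+\Omega T$, this is (\ref{F}).

For transversality, regard $m$ as a function of $y$ through $y=me^{-m/2}$. Then $\Sigma$ is the zero set of $\log X-\log m+\int_t^{t+m/2}\alpha$. On $\Sigma$ we have $\dot m=2+o(1)$, so the time derivative of this function is $2+o(1)$.

Next, $H(X,y)=\xi-\eta+X+y-(A-t)$ and $H(x,y)=H(X,y)+O(\delta(X+1))$. Hence (\ref{H}) follows from (\ref{id2}).

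Finally, the arc begins and ends in $\{x<1,\,y<1\}$. By Lemma \ref{outbreak} it passes successively through the half-planes $y<1$, $x+y>2$ and $x<1$. So it turns once around $(1,1)$.
\end{proof}

\section{The modulated system at all frequencies}

We now compare $F$ with the standard map of the cylinder,
\[
S_k(\theta,I)=(\theta+I+k\sin\theta,\ I+k\sin\theta).
\]
A circle is called rotational if it goes around the cylinder. Let $k_+$ be the supremum of those $k$ for which $S_k$ has a rotational invariant circle. Let $k_-$ be the supremum of those $k$ for which it has an analytic one, on which it is analytically conjugate to a Diophantine rotation.

Figueras, Haro and Luque \cite{FHL} proved that a circle of the second kind exists for $k=0.9716$. MacKay and Percival \cite{MP} proved that no rotational invariant circle exists for $k\ge63/64$. Therefore
\begin{equation}\label{kk}
0.9716\le k_-\le k_+\le63/64 .
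\end{equation}

\begin{theorem}
Let $\epsilon_0>0$, $0<k'<k_-$ and $k''>k_+$. There is $\delta_0>0$ such that the following statements hold for all $0<\epsilon\le\epsilon_0$ and $\Omega>0$ with $\delta<\delta_0$.
\begin{itemize}
\item[(i)] Every positive solution of (\ref{LV}) with $H\le E_{k'}$ at some time satisfies $H<E_{k''}$ at all times.
\item[(ii)] Some positive solution has $H\le E_{k''}$ at some time and $H\to\infty$ as $t\to+\infty$.
\end{itemize}
In particular $E_{k'}\le E_*\le E_{k''}$, and (\ref{main}) holds.
\end{theorem}

We use two classical theorems.

The first is Birkhoff's (see \cite{Ma,Me}). Every rotational invariant circle of $S_k$ is a Lipschitz graph. If there is no such circle, then for every $L$ some orbit passes from $I<-L$ to $I>L$.

The second is Moser's small twist theorem \cite{Mo} (see also \cite{Or}). Consider a map of the annulus $1\le\rho\le2$ of the form
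\[
(\psi,\rho)\mapsto(\psi+\omega+\lambda(\rho+p),\ \rho+\lambda q),\qquad 0<\lambda<1 .
\]
Suppose that every rotational circle meets its image. There are an integer $l$ and a constant $c>0$, independent of $\lambda$, such that the map has a rotational invariant circle whenever $\|p\|_{C^l}+\|q\|_{C^l}<c$.

\subsection*{Confinement: proof of (i)}
Choose $k>\max(k',0.9)$ for which $S_k$ has a circle as in the definition of $k_-$. Then $k\le k_+<1$. Choose $\mu$ with $\Omega\mu\in2\pi\mathbb Z$ and $|\mu-E_k|\le\pi/\Omega$. By Lemma \ref{scales}, $\kappa(\mu)=k+o(1)$.

Put $J=I-\Omega\mu$ and take $\theta$ modulo $2\pi$. By Proposition \ref{return} and Cauchy's estimates, $F\to S_k$ in $C^l$ on any fixed compact annulus of the $(\theta,J)$ cylinder.

\emph{Intersection property.} In the variables $(\log y,\log X)$, system (\ref{sys}) is Hamiltonian with $\mathcal H=\alpha X-\log X+y-\alpha\log y$. The Poincar\'e-Cartan form $\Lambda=\log X\,d\log y-\mathcal H\,dt$ has the same integral over a rotational circle in $\Sigma$ as over its image under $F$. By transversality, $d\Lambda$ vanishes nowhere on $\Sigma$. If the two circles were disjoint, Stokes' theorem on the annulus between them would give a contradiction.

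\emph{Persistence of the circle.} By Birkhoff's theorem, the chosen circle of $S_k$ has the form $\theta=h(\phi)$, $J=j(\phi)$ with $h'>0$. The map acts on it by $\phi\mapsto\phi+\omega$. Introduce area-preserving coordinates $(\phi,r)$ by $\theta=h(\phi)$, $J=j(\phi)+r/h'(\phi)$. In them $S_k$ reads
\[
\phi_1=\phi+\omega+a(\phi)r+O(r^2),\qquad r_1=r-\tfrac12a'(\phi)r^2+O(r^3).
\]
Here $a(\phi)=1/(h'(\phi)h'(\phi+\omega))>0$, and the second formula follows from area preservation.

Let $\bar a$ be the mean of $a$. Since $\omega$ is Diophantine, the equation $v(\phi+\omega)-v(\phi)=\bar a-a(\phi)$ has an analytic periodic solution. In the variables $\psi=\phi+v(\phi)r$ and $\tilde r=r-\frac12v'(\phi)r^2$ we obtain
\[
\psi_1=\psi+\omega+\bar a\tilde r+O(\tilde r^2),\qquad \tilde r_1=\tilde r+O(\tilde r^3).
\]
After the scaling $\bar a\tilde r=\lambda\rho$, this has Moser's form with $p,q=O(\lambda)$ in $C^l$. Fix a small $\lambda$ and then let $\delta\to0$. Moser's theorem applies to $F$ and gives a rotational invariant circle $\Gamma$ on which $J=O(1)$.

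\emph{The barrier.} The solutions through $\Gamma$ sweep out a compact invariant set $\mathcal T$ in the extended phase space, with $t$ taken modulo $2\pi/\Omega$. This set is the image of a two-torus. By (\ref{H}) and Lemma \ref{scales}, $\kappa(H)=k+o(1)$ on $\mathcal T$. So $\mathcal T$ lies in the shell $E_{k'}<H<E_{k''}$.

The shell is the product of an interval and a two-torus, whose angles are $\Omega t$ and the polar angle about $(1,1)$. The circle $\Gamma$ winds once in the first angle and not at all in the second. A return arc, closed up along $\Gamma$, winds once in the second. Hence $\mathcal T$ projects to this torus with degree $\pm1$, and every path across the shell meets $\mathcal T$. A solution that has $H\le E_{k'}$ at some time does not lie on $\mathcal T$, so by invariance it never meets $\mathcal T$. This proves (i). \qed

\subsection*{Escape: proof of (ii)}
Write $\Delta s_n=s_{n+1}-2s_n+s_{n-1}$. Orbits of $S_k$ correspond to solutions of $\Delta\theta_n=k\sin\theta_n$, with $I_n=\theta_n-\theta_{n-1}$. We shall trap an orbit of $F$ between a subsolution and a supersolution of this recurrence. The method is Angenent's \cite{An}, adapted so that only the uniform estimate (\ref{F}) is needed. Fix $k_0$ with $k_+<k_0<k''$.

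\begin{lemma}\label{blocks}
There are $\nu\in(0,\frac12]$ and a finite family of finite sequences, called blocks, with the following property. For each $k\ge k_0$, some block $(s_0,\dots,s_N)$ with $N\ge1$ satisfies
\[
s_0=s_N=\frac\pi2,\qquad s_1,\,s_{N-1}\le\frac\pi2+\frac k4-\pi,\qquad
\Delta s_i\le k\sin s_i-\nu k\quad(0<i<N).
\]
\end{lemma}

\begin{proof}
For $k\ge4\pi$ take $N=1$.

Let $k_0\le k\le4\pi$. Birkhoff's theorem gives a solution $s_0,\dots,s_p$ of $\Delta s_i=k\sin s_i$ with $s_1-s_0<-4\pi$ and $s_p-s_{p-1}>4\pi$. Keep $s_0$ and $s_1$, and subtract a small positive constant from the right side of the recurrence. The two inequalities persist, and now $\Delta s_i<k\sin s_i$ for $0<i<p$.

Extend the sequence by $s_{2p-i}=s_i$. Then $\Delta s_p<-8\pi<k\sin s_p$. Lower the two end values by less than $2\pi$, so that they equal $\pi/2$ modulo $2\pi$. This preserves the strict inequalities at interior points, and it leaves $s_1-s_0<-2\pi$. A translation by a multiple of $2\pi$ gives a block.

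The block works for all nearby values of $k$ with a common $\nu$. Compactness of $[k_0,4\pi]$ completes the proof.
\end{proof}

Let $W_0$ be the least multiple of $2\pi$ with $\kappa(W_0/\Omega)\ge k_0$, and put $W_j=W_0+2\pi j$. For each $j\ge0$ choose a block for the parameter $\kappa(W_j/\Omega)$. Join these blocks at their end points to form one bounded sequence $(s_n)_{n\ge0}$.

If the step from $n$ to $n+1$ belongs to block $j$, put $V_n=W_j$ and $K_n=\kappa(W_j/\Omega)$. Define $c_0=0$, $c_{n+1}=c_n+V_n$ and
\[
\overline\theta_n=c_n+s_n,\qquad \underline\theta_n=c_n-s_n-2\pi\ell .
\]
The integer $\ell$ depends only on the family of blocks and is chosen so that $\underline\theta_n<\overline\theta_n$.

Inside a block, $\Delta c_n=0$. At a junction, $\Delta c_n=2\pi$, $\sin s_n=1$ and $\Delta s_n\le K_n/2-2\pi$. Moreover $\Delta\underline\theta_n\ge-\Delta\overline\theta_n$, because $\Delta c_n\ge0$. Hence for every $n\ge1$,
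\begin{equation}\label{subsuper}
\Delta\overline\theta_n\le K_n\sin\overline\theta_n-\nu K_n,\qquad
\Delta\underline\theta_n\ge K_n\sin\underline\theta_n+\nu K_n .
\end{equation}

Fix an integer $M\ge1$ and set $\theta_0=\overline\theta_0$, $\theta_{M+1}=\overline\theta_{M+1}$, $r_1=0$. Consider the box of $2M$ unknowns
\[
\underline\theta_n\le\theta_n\le\overline\theta_n,\qquad |r_{n+1}|\le\nu K_n/4\qquad(1\le n\le M),
\]
and put $I_n=\theta_n-\theta_{n-1}+r_n$. On this box, uniformly in $n$ and $M$,
\begin{equation}\label{track}
I_n=V_n+O(K_n)=V_n(1+O(\delta)).
\end{equation}
Lemma \ref{scales} then gives $\kappa(I_n/\Omega)=K_n(1+o(1))$. By (\ref{F}), the point $(\theta',I')=F(\theta_n,I_n)$ satisfies
\[
I'=I_n+K_n\sin\theta_n+e_n,\qquad \theta'=\theta_n+I'+\tilde e_n .
\]
The errors $e_n$ and $\tilde e_n$ are continuous on the box. For small $\delta$ they are less than $\nu K_n/4$ in absolute value.

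The equality $F(\theta_n,I_n)=(\theta_{n+1},I_{n+1})$ is equivalent to the pair of equations
\[
r_{n+1}+\tilde e_n=0,\qquad
\Delta\theta_n-K_n\sin\theta_n+r_{n+1}-r_n-e_n=0 .
\]
The first expression has opposite signs on the two faces $r_{n+1}=\pm\nu K_n/4$. In the second, $|r_{n+1}-r_n-e_n|<\frac34\nu K_n$. On the face $\theta_n=\overline\theta_n$ we have $\Delta\theta_n\le\Delta\overline\theta_n$, so the second expression is negative there by (\ref{subsuper}). In the same way it is positive on the face $\theta_n=\underline\theta_n$. The Poincar\'e-Miranda theorem \cite{Ku} gives a common zero of all $2M$ expressions. This is an orbit segment of $F$.

The initial points $(\theta_1,I_1)$ lie in a compact set independent of $M$. A limit point as $M\to\infty$ has an infinite orbit that satisfies (\ref{track}). Since $V_n\to\infty$, (\ref{H}) shows that $H\to\infty$ along the corresponding solution. On its first turn $\kappa(H)=k_0+o(1)<k''$. This proves (ii). \qed

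\section{High frequency limit and weak forcing}

We now evaluate the threshold in the two regimes considered in \cite{DB}. By the theorem, $E_*$ is given by (\ref{Ek}) with a value $k=\kappa(E_*)$ whose limit points lie in $[k_-,k_+]$.

Let $\epsilon>0$ be fixed, not necessarily small, and let $\Omega\to\infty$. Since $\arsinh z=\log2z+o(1)$ as $z\to\infty$, we obtain
\begin{equation}\label{fast}
E_*=\frac{\pi\Omega}{\log(2\pi\epsilon\Omega)+c(\epsilon,\Omega)},\qquad
0.015<c(\epsilon,\Omega)<0.029
\end{equation}
for all large $\Omega$. Here $c=-\log\kappa(E_*)+o(1)$, and the bounds come from (\ref{kk}). In particular
\[
\lim_{\Omega\to\infty}\frac{E_*\log\Omega}{\Omega}=\pi ,
\]
whatever the strength of the forcing. The averaged system of \cite{DB} conserves $H$. Its prediction of bounded motion is thus correct for all time below (\ref{fast}), and false for some solutions just above it. At the threshold, the time scale $1/E_*$ of an outbreak still exceeds the forcing period by a factor of order $\log\Omega$.

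Next let $\epsilon\to0$ with $\epsilon\Omega\to0$, for example at a fixed frequency. Then $\delta\Omega^2\to0$, and
\begin{equation}\label{weak}
E_*=\frac{\sqrt{1+\Omega^2}}{\epsilon\,\Omega}\,\tilde c(\epsilon,\Omega),\qquad
0.9716-o(1)\le\tilde c\le\frac{63}{64}+o(1).
\end{equation}
This includes the parametric resonance near $\Omega=2$. For small $\epsilon$ the resonance therefore saturates, as was argued in \cite{DB}.

Because the theorem is uniform in $\Omega$, we can also minimize over the frequency. We have $E_k\ge k/(\delta\Omega)\ge k/\epsilon$ for every $\Omega$, and (\ref{weak}) with $\Omega=\epsilon^{-1/2}$ gives the opposite bound. Hence
\[
k_-\le\liminf_{\epsilon\to0}\ \epsilon\inf_{\Omega>0}E_*\le\limsup_{\epsilon\to0}\ \epsilon\inf_{\Omega>0}E_*\le k_+ .
\]
For small $\epsilon$, no forcing frequency can drive a solution with $H\le0.97/\epsilon$ to infinity. This statement becomes false if $0.97$ is replaced by $0.99$.

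\section{Conclusion}

For weak or fast seasonal forcing, the region of guaranteed bounded motion in the Lotka-Volterra model ends where the explicit function $\kappa(H)$ reaches the breakup parameter of the standard map. Under weak forcing, the threshold is lowest to leading order in the range $1\ll\Omega\ll1/\epsilon$, and it rises for both slower and faster seasons.

The remaining gap in (\ref{main}), about $1.3$ per cent, comes entirely from the standard map. Greene's numerical work \cite{Gr} suggests that $k_-=k_+\approx0.971635$. A proof that $k_-=k_+$ would turn (\ref{main}) into a limit. Slow forcing of fixed strength is not covered here, since $\delta$ is then not small.

\begin{thebibliography}{99}
\bibitem{DB} D. Dutta and J. K. Bhattacharjee, Lotka-Volterra dynamics under periodic influence, arXiv:nlin/0610044 (2006).
\bibitem{Ha} A. R. Hausrath, Periodic integral manifolds for periodically forced Volterra-Lotka equations, J. Math. Anal. Appl. 87 (1982).
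\bibitem{Liu} B. Liu, The stability of harmonic solutions of Lotka-Volterra systems, J. Math. Anal. Appl. (1995).
\bibitem{DZ} T. Ding and F. Zanolin, Periodic solutions and subharmonic solutions for a class of planar systems of Lotka-Volterra type, in World Congress of Nonlinear Analysts '92, de Gruyter (1996).
\bibitem{PZ} M. Pireddu and F. Zanolin, Chaotic dynamics in the Volterra predator-prey model via linked twist maps, Opuscula Math. 28 (2008); arXiv:0805.4367.
\bibitem{LMZ} J. L\'opez-G\'omez, E. Mu\~noz-Hern\'andez and F. Zanolin, Subharmonic solutions for a class of predator-prey models with degenerate weights in periodic environments, Open Math. 21 (2023); arXiv:2212.11280.
\bibitem{FHL} J.-Ll. Figueras, A. Haro and A. Luque, Rigorous computer-assisted application of KAM theory: a modern approach, Found. Comput. Math. 17 (2017); arXiv:1601.00084.
\bibitem{MP} R. S. MacKay and I. C. Percival, Converse KAM: theory and practice, Comm. Math. Phys. 98 (1985).
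\bibitem{Ch} B. V. Chirikov, A universal instability of many-dimensional oscillator systems, Phys. Rep. 52 (1979).
\bibitem{Tr} D. Treschev, Width of stochastic layers in near-integrable two-dimensional symplectic maps, Physica D 116 (1998).
\bibitem{Ma} J. N. Mather, Non-existence of invariant circles, Ergodic Theory Dynam. Systems 4 (1984).
\bibitem{Me} J. D. Meiss, Symplectic maps, variational principles, and transport, Rev. Mod. Phys. 64 (1992).
\bibitem{Mo} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962).
\bibitem{Or} R. Ortega, Boundedness in a piecewise linear oscillator and a variant of the small twist theorem, Proc. London Math. Soc. 79 (1999).
\bibitem{An} S. B. Angenent, Monotone recurrence relations, their Birkhoff orbits and topological entropy, Ergodic Theory Dynam. Systems 10 (1990).
\bibitem{Ku} W. Kulpa, The Poincar\'e-Miranda theorem, Amer. Math. Monthly 104 (1997).
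\bibitem{Gr} J. M. Greene, A method for determining a stochastic transition, J. Math. Phys. 20 (1979).
\end{thebibliography}
\end{document}
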